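\documentclass[a4paper,11pt]{article}
\usepackage{amssymb, amsmath, amsthm, mathtools, bm}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[UKenglish]{babel}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pb}{\bm{p}}
\newcommand{\qb}{\bm{q}}
\newcommand{\xb}{\bm{x}}
\newcommand{\yb}{\bm{y}}
\newcommand{\ssb}{\bm{s}}
\newcommand{\vb}{\bm{v}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{A Short Proof that Competitive Pricing with Budgets\\ Is Revenue-Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A seller without costs offers divisible goods to buyers with budgets, quasi-linear utilities and linear valuations. Finster, Goldberg and Lock showed that this market has only one vector of competitive equilibrium prices, and that no feasible outcome raises more revenue than an equilibrium. We derive both statements from a single elementary inequality: given two feasible outcomes, neither raises more than the supply is worth when each good is valued at the lower of its two prices. The proof needs no lattice structure, compactness, convex duality or existence theorem.

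\vspace{0.5em}
\noindent \textbf{Keywords:} budget constraints, competitive equilibrium, revenue maximisation, quasi-linear Fisher markets, arctic auction

\vspace{0.5em}
\noindent \textbf{JEL codes:} D40, D44, D50
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A monopolist can often profit from charging more than the competitive price and leaving some of her stock unsold. \citet{FGL} identified an important market in which she cannot. Its goods are divisible and cost the seller nothing, and its buyers have linear valuations, value the money they keep, and cannot spend more than a fixed budget. This is a standard model of online advertising, and it is also the costless case of the arctic auction for financial assets \citep{Klemperer}. Their main theorem says that equilibrium prices in this market are unique, and that every equilibrium maximises revenue among all feasible outcomes, that is, outcomes that respect demand and supply.

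The original proof works through the geometry of the set of feasible prices. It splices two allocations together to show that this set is closed under elementwise minima, and deduces from topological closedness that the set has a least element. A second splicing argument shows that the maximal revenue is weakly decreasing on the set. Finally, the existence theorem of \citet{ArrowDebreu} is used to identify the least element as the equilibrium price vector.

We show that all four steps can be bypassed. Take two feasible outcomes, with prices $\pb$ and $\qb$, and consider the goods that are strictly cheaper at $\pb$. A buyer who buys any of these goods at $\qb$ must spend his whole budget on them at $\pb$. So these goods together earn no more at $\qb$ than at $\pb$, while each remaining good earns at most its price at $\qb$ times its supply. Revenue at $\qb$ is therefore at most
\[
(\pb \wedge \qb) \cdot \ssb,
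\]
the value of the supply $\ssb$ at the elementwise minimum of the two price vectors (\cref{lemma:bound}). An equilibrium at $\pb$ earns exactly $\pb \cdot \ssb$. Applying the bound to the other outcome shows that the equilibrium is revenue-optimal, and applying it to the equilibrium shows that $\pb \leq \qb$, which gives uniqueness (\cref{theorem:main}). At no point do we construct an allocation, or ask whether $\pb \wedge \qb$ is feasible.

\subsection{Related Literature}
\label{sec:literature}

The theorem is due to \citet{FGL}, whose proof is the closest to ours and the simplest earlier proof of the full statement that we know. We borrow two of its ingredients: splitting the goods according to which of two price vectors is lower, and comparing bang-per-buck ratios across this split (Lemma~3 and Proposition~6 of the arXiv version). They use these ingredients to build new feasible outcomes. Our contribution is to use them to bound spending directly, and to observe that the resulting inequality contains the whole theorem. Their argument also yields the semi-lattice property and the monotonicity of revenue, which are of interest in their own right. These are not part of the theorem, and we do not reprove them.

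Comparisons of spending have been used before in related markets. \citet{Conitzer} prove that first-price pacing equilibria are unique by combining a lattice argument with a comparison of what a set of bidders spends. Their revenue result concerns budget-feasible pacing multipliers, under which all positively priced goods are sold out. \citet[Appendix~F]{Chaudhury} sketch an argument that, with linear buyers, raising the price of one good above its equilibrium level cannot increase spending on that good. With a single good, \citet{Burgh} characterise the continuous demand functions for which market clearing is always revenue-optimal as those with non-increasing expenditure. Inequality~\eqref{eq:spending} below is a version of this property for many goods, whose prices may move in both directions. It is a form of gross substitutability, a classical source of uniqueness \citep{ArrowBlockHurwicz}.

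Equilibria of our market can also be described by convex programmes \citep{Chen,Cole}, which offer another route to the uniqueness of prices. More recently, \citet{Melo} apply the revenue theorem to advertising exchanges, and \citet{Baldwin} extend price uniqueness, for goods that are sold, to arctic auctions with costs.

\paragraph*{Organisation.} \Cref{sec:example} illustrates the argument, and \cref{sec:market} sets out the model. \Cref{sec:coincidence} contains the proof, followed by its consequence for welfare, and \cref{sec:conclusion} concludes. The appendix gives a standard proof that equilibria exist, which the proof of \cref{theorem:main} does not use.

\paragraph*{Notation.} We write $[n] \coloneqq \{1, \ldots, n\}$ and $[n]_0 \coloneqq [n] \cup \{0\}$. Inequalities between vectors are elementwise, and $(\pb \wedge \qb)_j \coloneqq \min\{p_j, q_j\}$. Dot products always run over $[n]$.

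\section{An Example: Comparing Revenue across Goods}
\label{sec:example}

One might hope that every individual good earns the most in equilibrium. This is false.

\begin{example}
\label{example:goods}
One unit each of goods $A$ and $B$ is for sale. Two buyers have per-unit values $\vb^1 = (6,6)$ and $\vb^2 = (0,2)$, and each has a budget of $3$. At prices $\pb = (2,2)$, they demand the bundles $(1, \frac12)$ and $(0, \frac12)$, which clear the market. At prices $\qb = (3,4)$, the first buyer demands $(1,0)$ and the second demands nothing.
\end{example}

Moving from $\pb$ to $\qb$ raises the revenue from good $A$ from $2$ to $3$. But the extra money is diverted from good $B$, whose price has also risen, and the two goods together earn $3$ instead of $4$. This suggests treating all goods whose prices have risen as one block, as we do in \cref{lemma:bound}.

\section{The Market}
\label{sec:market}

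A seller (``she'') holds a quantity $s_j > 0$ of each divisible good $j \in [n]$, and chooses prices $\pb \in \R^n_+$. Each buyer $i \in [m]$ (``he'') has a finite \emph{budget} $\beta^i \geq 0$ and per-unit \emph{values} $\vb^i \in \R^n_+$. His utility from a bundle $\xb \in \R^n_+$ is $\vb^i \cdot \xb + \beta^i - \pb \cdot \xb$, so his \emph{demand} is
\[
D^i(\pb) \coloneqq \argmax_{\xb \in \R^n_+,\ \pb \cdot \xb \leq \beta^i} (\vb^i - \pb) \cdot \xb.
\]
As in \citet{FGL}, goods that no buyer values are excluded from the market.

\subsection{Market Outcomes}

An \emph{outcome} $(\pb, (\xb^i))$ specifies prices and one bundle for each buyer. Its \emph{revenue} is $\sum_{i} \pb \cdot \xb^i$, and its \emph{social welfare} is $\sum_i \vb^i \cdot \xb^i$.

\begin{definition}
An outcome $(\pb, (\xb^i))$ is \emph{feasible} if $\xb^i \in D^i(\pb)$ for every buyer $i$ and $\sum_i \xb^i \leq \ssb$. It is a \emph{competitive equilibrium} if, in addition, $\sum_i x^i_j = s_j$ whenever $p_j > 0$.
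\end{definition}

A buyer who values a free good has no optimal bundle, so all prices in a feasible outcome are strictly positive. In particular, an equilibrium at $\pb$ sells all of $\ssb$ and has revenue $\pb \cdot \ssb$.

\section{The Coincidence of Competitive and Optimal Prices}
\label{sec:coincidence}

We can now state the result.

\begin{theorem}[\citealp{FGL}, Theorem~1]
\label{theorem:main}
All competitive equilibria have the same prices, and every competitive equilibrium maximises revenue among all feasible outcomes.
\end{theorem}

We use the familiar description of linear demand. Treat money as good $0$, with price and value $1$. When buyer $i$ takes a bundle $\xb$ at prices $\pb$, let $x_0 \coloneqq \beta^i - \pb \cdot \xb$ be the money he keeps. His \emph{bang-per-buck} for $j \in [n]_0$ is $v^i_j / p_j$.

\begin{lemma}
\label{lemma:demand}
At strictly positive prices $\pb$, an affordable bundle $\xb$ lies in $D^i(\pb)$ iff every $j \in [n]_0$ with $x_j > 0$ maximises buyer $i$'s bang-per-buck over $[n]_0$.
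\end{lemma}
\begin{proof}
His utility is $\sum_{j \in [n]_0} (v^i_j / p_j)\, p_j x_j$, and the weights $p_j x_j$ can be any non-negative numbers that sum to $\beta^i$. The sum is maximal iff all weight is placed on the largest ratios.
\end{proof}

\subsection{Bounding Revenue}

The next lemma is the only substantial step.

\begin{lemma}
\label{lemma:bound}
If $(\pb, (\xb^i))$ and $(\qb, (\yb^i))$ are feasible, then each has revenue at most $(\pb \wedge \qb) \cdot \ssb$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to bound the revenue at $\qb$. Let $S \coloneqq \{ j \in [n] \mid p_j < q_j \}$. We claim that every buyer $i$ satisfies
\begin{equation}
\label{eq:spending}
\sum_{j \in S} q_j y^i_j \leq \sum_{j \in S} p_j x^i_j.
\end{equation}
This is clear unless $y^i_j > 0$ for some $j \in S$. By \cref{lemma:demand}, such a good $j$ maximises his bang-per-buck at $\qb$. Hence $v^i_j \geq q_j > 0$, and
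\[
\frac{v^i_j}{p_j} > \frac{v^i_j}{q_j} \geq \frac{v^i_k}{q_k} \geq \frac{v^i_k}{p_k}
\qquad \text{for all } k \in [n]_0 \setminus S.
\]
By \cref{lemma:demand} again, $x^i_k = 0$ for all these $k$, money included. So the right-hand side of \eqref{eq:spending} is his entire budget, which the left-hand side cannot exceed. This proves the claim. Summing it over buyers and using the two supply constraints gives
\[
\sum_i \qb \cdot \yb^i
\leq \sum_{j \in S} p_j \sum_i x^i_j + \sum_{j \in [n] \setminus S} q_j \sum_i y^i_j
\leq (\pb \wedge \qb) \cdot \ssb. \qedhere
\]
\end{proof}

\subsection{Revenue, Uniqueness and Welfare}

\begin{proof}[Proof of \cref{theorem:main}]
Let $(\pb, (\xb^i))$ be a competitive equilibrium and let $(\qb, (\yb^i))$ be feasible. \Cref{lemma:bound} gives the first and last inequalities in
\[
\sum_i \qb \cdot \yb^i
\;\leq\; (\pb \wedge \qb) \cdot \ssb
\;\leq\; \pb \cdot \ssb
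\;=\; \sum_i \pb \cdot \xb^i
\;\leq\; (\pb \wedge \qb) \cdot \ssb.
\]
Thus the equilibrium maximises revenue. The chain also forces $(\pb \wedge \qb) \cdot \ssb = \pb \cdot \ssb$, so $\pb \leq \qb$, as all supplies are positive. If $(\qb, (\yb^i))$ is an equilibrium too, then $\qb \leq \pb$ by symmetry, so $\pb = \qb$.
\end{proof}

Positive supply was used only to deduce $\pb \leq \qb$. If some supplies are zero, the same proof shows that equilibria maximise revenue and agree on the price of every good in positive supply. The remaining prices are never unique, since they can be raised without disturbing an equilibrium.

The proof has also shown that equilibrium prices are the elementwise-smallest feasible prices. From this we recover, for linear valuations, the welfare property that \citet{FGL} call constrained efficiency. The argument is the usual one for the first welfare theorem.

\begin{proposition}
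\label{proposition:welfare}
Suppose the market has a competitive equilibrium. Then a feasible outcome maximises social welfare among all feasible outcomes iff it is a competitive equilibrium.
\end{proposition}
\begin{proof}
Let $(\pb, (\xb^i))$ be any equilibrium and let $(\qb, (\yb^i))$ be feasible. As $\pb \leq \qb$, buyer $i$ can afford $\yb^i$ at $\pb$, so $(\vb^i - \pb) \cdot \xb^i \geq (\vb^i - \pb) \cdot \yb^i$. Summing over buyers,
\[
\sum_i \vb^i \cdot \xb^i - \sum_i \vb^i \cdot \yb^i \geq \pb \cdot \Big( \ssb - \sum_i \yb^i \Big) \geq 0.
\]
The last inequality is strict unless $\sum_i \yb^i = \ssb$, that is, unless $(\qb, (\yb^i))$ is an equilibrium.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The uniqueness and the revenue-optimality of competitive prices are two applications of one bound, which comes from comparing what each buyer spends on the goods that have become more expensive. Linearity enters the proof of \cref{theorem:main} only through the positivity of feasible prices and inequality~\eqref{eq:spending}. The theorem therefore holds for any demand correspondences with these two properties. As \eqref{eq:spending} is preserved when demands are added, this includes buyers who submit several bids in the costless arctic auction. It would be interesting to characterise the valuations whose demand satisfies \eqref{eq:spending}.

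\begin{thebibliography}{99}

\bibitem[Arrow et~al.(1959)]{ArrowBlockHurwicz}
Arrow, K.~J., H.~D. Block and L.~Hurwicz (1959). On the stability of the competitive equilibrium, II. \emph{Econometrica} 27, 82--109.

\bibitem[Arrow and Debreu(1954)]{ArrowDebreu}
Arrow, K.~J. and G.~Debreu (1954). Existence of an equilibrium for a competitive economy. \emph{Econometrica} 22, 265--290.

\bibitem[Baldwin et~al.(2026)]{Baldwin}
Baldwin, E., P.~Klemperer and E.~Lock (2026). Solving the Arctic Product-Mix Auction. arXiv:2609.36346.

\bibitem[Burgh et~al.(2026)]{Burgh}
Burgh, J., E.~Melo and M.~Shum (2026). On the optimality of mental accounting. arXiv:2610.12587.

\bibitem[Chaudhury et~al.(2026)]{Chaudhury}
Chaudhury, B.~R., J.~Garg, E.~Sharma and J.~Song (2026). Equilibrium pricing in oligopolistic data markets. arXiv:2608.14018.

\bibitem[Chen et~al.(2007)]{Chen}
Chen, L., Y.~Ye and J.~Zhang (2007). A note on equilibrium pricing as convex optimization. In \emph{Internet and Network Economics (WINE 2007)}.

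\bibitem[Cole et~al.(2017)]{Cole}
Cole, R., N.~R. Devanur, V.~Gkatzelis, K.~Jain, T.~Mai, V.~V. Vazirani and S.~Yazdanbod (2017). Convex program duality, Fisher markets, and Nash social welfare. In \emph{ACM Conference on Economics and Computation (EC 2017)}. arXiv:1609.06654.

\bibitem[Conitzer et~al.(2022)]{Conitzer}
Conitzer, V., C.~Kroer, D.~Panigrahi, O.~Schrijvers, N.~E. Stier-Moses, E.~Sodomka and C.~A. Wilkens (2022). Pacing equilibrium in first price auction markets. \emph{Management Science} 68, 8515--8535.

\bibitem[Finster et~al.(2025)]{FGL}
Finster, S., P.~W. Goldberg and E.~Lock (2025). Competitive and revenue-optimal pricing with budgets. \emph{Theoretical Economics} 20, 1135--1153. arXiv:2310.03692, version dated 8 April 2025.

\bibitem[Gao and Kroer(2020)]{GaoKroer}
Gao, Y. and C.~Kroer (2020). First-order methods for large-scale market equilibrium computation. In \emph{Advances in Neural Information Processing Systems} 33.

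\bibitem[Klemperer(2018)]{Klemperer}
Klemperer, P. (2018). Product-mix auctions. Working paper, Nuffield College, Oxford.

\bibitem[Melo et~al.(2026)]{Melo}
Melo, E., M.~Shum and R.~Vohra (2026). One-shot pricing for hands-off-the-wheel advertising markets. arXiv:2608.01591.

\bibitem[Shmyrev(2009)]{Shmyrev}
Shmyrev, V.~I. (2009). An algorithm for finding equilibrium in the linear exchange model with fixed budgets. \emph{Journal of Applied and Industrial Mathematics} 3, 505--518.

\end{thebibliography}

\appendix
\section*{Appendix: Existence of Equilibrium}

\citet{FGL} take the existence of equilibrium from the literature. For completeness we include a known argument, based on the programme of \citet{Shmyrev} in its quasi-linear form \citep[see][]{GaoKroer}.

\begin{proposition}
If every good is valued positively by a buyer with a positive budget, then a competitive equilibrium exists.
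\end{proposition}
\begin{proof}
Consider spending plans $b = (b^i_j)_{i \in [m], j \in [n]_0}$ with non-negative entries, such that $\sum_{j \in [n]_0} b^i_j = \beta^i$ for all $i$, and $b^i_j = 0$ whenever $v^i_j = 0$. They form a non-empty compact set. Each plan defines prices $p_j \coloneqq \sum_i b^i_j / s_j$ for $j \in [n]$, and we keep $p_0 = 1$. Choose a plan that maximises the continuous function
\[
\Phi(b) \coloneqq \sum_{i,j \,:\, v^i_j > 0} b^i_j \log v^i_j - \sum_{j \in [n]} s_j (p_j \log p_j - p_j),
\]
where $0 \log 0 = 0$. If $v^i_j > 0$ and $p_j > 0$, then $\partial \Phi / \partial b^i_j = \log (v^i_j / p_j)$, also for $j = 0$.

Suppose that $p_j = 0$ for some good $j$. Take a buyer $i$ with $v^i_j > 0$ and $\beta^i > 0$, and some $k \in [n]_0$ with $b^i_k > 0$. Moving an amount $\varepsilon$ from $b^i_k$ to $b^i_j$ changes $\Phi$ by $\varepsilon \log(1/\varepsilon) + O(\varepsilon)$, which is positive for small $\varepsilon > 0$. This contradicts maximality, so all prices are positive.

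Likewise, if $b^i_k > 0$ and $v^i_j / p_j > v^i_k / p_k$, then moving a small amount from $b^i_k$ to $b^i_j$ increases $\Phi$. So each buyer places his budget only where his bang-per-buck is maximal. By \cref{lemma:demand}, he demands the bundle given by $x^i_j \coloneqq b^i_j / p_j$. Finally, $\sum_i x^i_j = s_j$ for all $j \in [n]$ by the definition of $\pb$.
\end{proof}

\end{document}
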